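\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,cite,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{{\mathbb S^2}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{\bf On the sharp threshold for nonlinear stability of charged
  conducting drops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  A spherical drop of a perfectly conducting liquid is linearly stable
  as long as its charge $Q$ stays below the Rayleigh limit $Q_R$. Yet
  Muratov and Novaga showed that, at any charge, its energy can be
  lowered by smooth deformations of arbitrarily small amplitude. We
  find the exact degree of roughness at which this nonlinear
  instability sets in. Among radial deformations with modulus of
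  continuity $K \sqrt{t \ln (10/t)}$, the ball is a local minimizer if
  and only if $Q < Q_R$ and $K < Q_R / (2Q)$. In particular, below the
  Rayleigh limit it is a local minimizer in $C^{0,\alpha}$ exactly for
  $\alpha \geq \frac12$, and in $W^{1,p}$ exactly for $p \geq 4$. The
  proof rests on a lower bound for the energy which shows that, below
  the Rayleigh limit, a small radial deformation can lower the energy
  only by forming thin needles. The same bound gives the exact leading
  order of the energy barrier for this instability when a minimal
  thickness is imposed on the liquid.
\end{abstract}

\section{Introduction}

The charge that a liquid drop can hold is limited by the competition
between surface tension and Coulombic repulsion. An evaporating drop
keeps its charge while it shrinks, so sooner or later it reaches this
limit, deforms and ejects fine jets. Such events underlie electrospray
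ionization, and they have been observed directly on levitated droplets
\cite{taylor64,duft03,delamora07}.

The simplest description of this competition goes back to Rayleigh
\cite{rayleigh}. A perfectly conducting liquid that occupies a compact
set $\Omega \subset \mathbb R^3$ and carries the charge $Q$ has energy
\begin{align}
  \label{eq:E}
  E(\Omega) = \sigma P(\Omega) + \frac{Q^2}{2 \eps_0 \capa(\Omega)},
  \qquad |\Omega| = V = \tfrac43 \pi R^3 .
\end{align}
Here $\sigma$ is the surface tension, $\eps_0$ is the vacuum
permittivity, $P$ is the De Giorgi perimeter \cite{afp}, and
\begin{align}
  \label{eq:cap}
  \capa(\Omega) = \inf \left\{ \int_{\mathbb R^3} |\nabla u|^2 dx :
  u \in D^1(\mathbb R^3) \cap C(\mathbb R^3), \ u \geq 1 \text{ on }
  \Omega \right\}
\end{align}
is the Newtonian capacity \cite{liebloss}. The closed ball $B_R$ of
radius $R$ centered at the origin is a critical point of $E$ for every
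$Q$. Rayleigh found that it loses linear stability at
\begin{align}
  Q_R = 8 \pi \sqrt{\eps_0 \sigma R^3},
\end{align}
in good agreement with experiment \cite{duft02}. The behavior of smooth
perturbations of the ball, including the bifurcation at $Q_R$, is
studied in \cite{basaran89,fontelos04}.

\section{Sharp threshold for the instability of a spherical drop}
\label{sec:main}

For the energy in \eqref{eq:E}, linear stability does not imply local
minimality. Goldman, Novaga and Ruffini \cite{gnr15} proved that at
every charge the ball is beaten by disconnected sets arbitrarily close
to it in Hausdorff distance. Muratov and Novaga \cite{mn16} then
obtained the same conclusion with smooth graphs over the sphere. On the
other hand, the ball is a minimizer for small charge under a uniform
$C^{1,1}$ constraint \cite{gnr15}. Goldman and Ruffini \cite[Section
4]{gr17} asked whether, for small charge, it is also stable under small
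Lipschitz deformations, and Prunier \cite{prunier} proved that it is.

To state these results, we associate with a function $\phi$ on the unit
sphere the set
\begin{align}
  \Omega_\phi = \{ r \nu : \nu \in \Sp, \ 0 \leq r \leq R (1 +
  \phi(\nu)) \},
\end{align}
and we introduce the admissible class
\begin{align}
  \mathcal A = \{ \phi \in C(\Sp) \cap W^{1,1}(\Sp) : \| \phi
  \|_\infty < 1, \ |\Omega_\phi| = V \}.
\end{align}
We write $d$ for the geodesic distance on $\Sp$ and $D_r(\nu)$ for the
open geodesic disk of radius $r$ about $\nu$, and we fix a point
$\nu_0 \in \Sp$.

\begin{theorem}[\cite{mn16}, Theorem 2; \cite{prunier}, Theorem 2.1]
  \label{t:known}
  Let $V > 0$.
  \begin{enumerate}[(i)]
  \item For all $Q > 0$ and $\delta > 0$ there is a smooth
    $\phi \in \mathcal A$, supported in $D_\delta(\nu_0)$, with
    $\| \phi \|_\infty \leq \delta$ and $E(\Omega_\phi) < E(B_R)$.
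  \item If $Q / Q_R$ and $\| \phi \|_{W^{1,\infty}}$ are sufficiently
    small, $\phi \in \mathcal A$, and $\Omega_\phi$ has its barycenter
    at the origin, then $E(\Omega_\phi) \geq E(B_R)$.
  \end{enumerate}
\end{theorem}

\noindent From (ii) Prunier also deduces that the ball minimizes $E$
among convex bodies for small charge. As he points out, the range of
charges obtained is neither optimal nor explicit.

The two parts of Theorem \ref{t:known} are far apart. The protrusions
used for (i) have height $\delta$ and radius $\delta e^{-1/\delta}$ in
units of $R$, so they are unbounded in every H\"older space. Part (ii)
requires small slopes and does not reach the Rayleigh limit. Our main
result closes this gap. It is stated in terms of the seminorm
\begin{align}
  [\phi]_\omega = \sup_{\nu \neq \nu'} \frac{|\phi(\nu) -
  \phi(\nu')|}{\omega(d(\nu, \nu'))}, \qquad \omega(t) = \sqrt{t \ln
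  (10 / t)} .
\end{align}
The number 10 only serves to make $\omega$ increasing on $(0, \pi]$.

\begin{theorem}
  \label{t:main}
  Let $V, Q, K > 0$, and set $K_c = Q_R / (2Q)$.
  \begin{enumerate}[(i)]
  \item If $Q < Q_R$ and $K < K_c$, then there are $c, \delta > 0$,
    depending only on $Q/Q_R$ and $K$, such that
    \begin{align}
      \label{eq:stab}
      E(\Omega_\phi) - E(B_R) \geq c \, \sigma \big( P(\Omega_\phi) -
      P(B_R) \big)
    \end{align}
    for all $\phi \in \mathcal A$ with $[\phi]_\omega \leq K$ and
    $\| \phi \|_\infty \leq \delta$.
  \item If $Q \geq Q_R$ or $K \geq K_c$, then for every $\delta > 0$
    there is a smooth $\phi \in \mathcal A$ with
    $[\phi]_\omega \leq K$, $\| \phi \|_\infty \leq \delta$ and
    $E(\Omega_\phi) < E(B_R)$. If $K > K_c$, this $\phi$ can be chosen
    with support in $D_\delta(\nu_0)$.
  \end{enumerate}
\end{theorem}

\noindent By the isoperimetric inequality, the right-hand side of
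\eqref{eq:stab} is positive unless $\Omega_\phi$ is a ball. Theorem
\ref{t:main} thus contains both parts of Theorem \ref{t:known}. In the
usual function spaces it gives the following.

\begin{corollary}
  \label{c:spaces}
  Let $0 < Q < Q_R$, $0 < \alpha \leq 1$ and $1 \leq p \leq \infty$.
  \begin{enumerate}[(i)]
  \item The ball is a local minimizer of $E$ in $\mathcal A$ for the
    $C^{0,\alpha}$ norm if and only if $\alpha \geq \frac12$, and for
    the $W^{1,p}$ norm if and only if $p \geq 4$.
  \item For every $M > 0$, the ball is a local minimizer for the
    uniform norm among $\phi \in \mathcal A$ with
    $\| \phi \|_{C^{0,1/2}} \leq M$. In particular, it is a local
    minimizer for the Hausdorff distance among convex bodies of volume
    $V$.
  \end{enumerate}
  For $Q \geq Q_R$ the ball is not a local minimizer in any of these
  senses.
\end{corollary}

We prove Theorem \ref{t:main}(ii) now, and the remaining assertions in
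Section \ref{sec:stab}. By scaling we take $R = \sigma = 1$ in all
proofs. With $X = Q^2 / Q_R^2$, the energy becomes
\begin{align}
  \label{eq:En}
  E(\Omega) = P(\Omega) + \frac{32 \pi^2 X}{\capa(\Omega)}, \qquad
  \capa(B_1) = 4 \pi, \qquad K_c^2 = \frac{1}{4X}.
\end{align}
We write $\Delta E = E(\Omega_\phi) - E(B_1)$ and
$\Delta P = P(\Omega_\phi) - 4 \pi$. The quantity
\begin{align}
  \label{eq:gamma}
  \gamma(h) = \frac{4 \pi X}{3} \, \frac{h^3}{\ln (1/h)}
\end{align}
will turn out to be the Coulombic energy released by a protrusion of
height $h$ and radius $h^{2 + o(1)}$. The idea of using one slender
protrusion is that of \cite{mn16}, and the order of magnitude of
$\gamma$ is implicit in the estimates there. To get the constant, we
let the charge density grow linearly along the protrusion, as in the
classical slender body approximation.

\begin{lemma}
  \label{l:cyl}
  Let $0 < 2 \varrho \leq h \leq 1$, and let $Z(\varrho, h)$ be the
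  closed solid cylinder of radius $\varrho$ whose axis joins $0$ to
  $(1 + h) \nu_0$. Then
  \begin{align}
    \capa (B_1 \cup Z(\varrho, h)) \geq 4 \pi + \frac{2 \pi h^3}{3 (1 +
    h)^2 \ln (3h / \varrho)} .
  \end{align}
\end{lemma}

\begin{proof}
  Let $u$ be admissible in \eqref{eq:cap}. After truncation, $u = 1$ on
  $B_1 \cup Z(\varrho, h)$. The function $w = u - \min \{1, 1/|x|\}$
  vanishes on $B_1$, so
  $\int |\nabla u|^2 = 4 \pi + \int |\nabla w|^2$. Let $m$ be the
  axially symmetric measure on the lateral surface of the cylinder that
  has mass $t \, dt$ at the level $x \cdot \nu_0 = 1 + t$, for
  $0 < t < h$. At that level $w \geq t / (1 + h)$. Applying the
  Cauchy--Schwarz inequality to $\nabla w$ and the gradient of the
  potential of $m$, we get
  \begin{align}
    \label{eq:CS}
    \left( \frac{h^3}{3 (1 + h)} \right)^2 \leq \left( \int w \, dm
    \right)^2 \leq \int |\nabla w|^2 dx \iint \frac{dm(x) \, dm(y)}{4
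    \pi |x - y|} .
  \end{align}
  Since $t t' \leq \frac12 (t^2 + t'^2)$, we have
  \begin{align*}
    \iint \frac{dm(x) \, dm(y)}{|x - y|} \leq \frac{h^3}{3} \cdot
    \frac{1}{2 \pi} \int_0^{2 \pi} \int_{-h}^h \frac{ds \, d
    \theta}{\sqrt{s^2 + 4 \varrho^2 \sin^2 (\theta/2)}} \leq \frac{2
    h^3}{3} \ln \frac{3h}{\varrho} .
  \end{align*}
  In the last step we used $\operatorname{arsinh} y \leq \ln (3y)$ for
  $y \geq 1$ and $\int_0^{2\pi} \ln (2 \sin (\theta/2)) \, d\theta = 0$.
  Inserting this bound in \eqref{eq:CS} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
  For $Q \geq Q_R$ the classical prolate spheroids suffice. The one
  with volume $\frac43 \pi$ and eccentricity $e$ has
  \begin{align*}
    P = 2 \pi (1 - e^2)^{1/3} \left( 1 + \frac{\arcsin e}{e \sqrt{1 -
    e^2}} \right), \qquad \capa = \frac{4 \pi e}{(1 - e^2)^{1/3}
    \operatorname{artanh} e},
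  \end{align*}
  and therefore
  \begin{align*}
    \frac{\Delta E}{4 \pi} = \frac{2 (1 - X)}{45} e^4 + \frac{116 - 128
    X}{2835} e^6 + O(e^8).
  \end{align*}
  This is negative for $X \geq 1$ and small $e$, and the corresponding
  $\phi$ tends to zero in $C^1$ as $e \to 0$.

  Now let $K \geq K_c$. Let $\phi_s \in \mathcal A$ describe the
  translated ball $B_1 - s \nu_0$. It is smooth, with
  $\| \phi_s \|_\infty = - \phi_s(\nu_0) = s$ and
  $\| \phi_s \|_{C^1} = O(s)$. If $K > K_c$, we take $s = 0$. If
  $K = K_c$, we fix $0 < s < \min \{ \delta, \frac14 \}$ with
  $[\phi_s]_\omega < K$. In both cases $1 - s < 4 X K^2$, so we can fix
  $k \in (0, K)$ and $\eta \in (0, \frac14)$ with
  \begin{align}
    \label{eq:choice}
    1 - s < 4 X k^2 (1 - 2 \eta)^3 .
  \end{align}
  Let $q$ be the convolution of
  $u \mapsto \min \{ 1 - \eta, (1 - \sqrt{|u|})_+ \}$ with an even
  mollifier of radius $\eta^2 / 2$. On $[0, \infty)$ the function $q$ is
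  smooth and nonincreasing. It equals $1 - \eta$ on $[0, \eta^2/2]$,
  vanishes on $[2, \infty)$, and satisfies
  \begin{align*}
    |q(u) - q(u')| \leq \min \{ 1, |u - u'|^{1/2} \}, \qquad
    \int_0^\infty u |q'(u)| \, du = \int_0^\infty q \, du \leq \frac13 .
  \end{align*}
  Fix also a smooth function $\xi \geq 0$, $\xi \not\equiv 0$, with
  compact support in $D_\delta(\nu_0) \setminus \{ \nu_0 \}$. For small
  $h > 0$ we define
  \begin{align}
    \label{eq:needle}
    \phi = \phi_s + n - \beta \xi, \qquad n(\nu) = h \, q \left(
    \frac{d(\nu, \nu_0)}{\ell} \right), \qquad \ell = \frac{h^2}{2 k^2
    \ln (1/h)},
  \end{align}
  where $\beta > 0$ is determined by the volume constraint. Thus
  $\beta = O(h \ell^2) = O(h^5)$. Here and below $h \to 0$ with all
  other parameters fixed. For small $h$ we have
  $\| \phi \|_\infty \leq \delta$.

  We first check the modulus of continuity. For two points at distance
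  $t$, the values of $n$ differ by at most
  \begin{align*}
    h \min \{ 1, \sqrt{t / \ell} \} \leq \frac{h}{\omega(\ell)} \,
    \omega(t) = (k + o(1)) \, \omega(t).
  \end{align*}
  If $t \leq h$, the other two terms of $\phi$ contribute
  $O(t) = o(\omega(t))$. If $t \geq h$, the values of $\phi$ differ by
  at most $([\phi_s]_\omega + h / \omega(h) + O(\beta)) \, \omega(t)$.
  Hence $[\phi]_\omega \leq K$ for small $h$.

  The area element of $\partial \Omega_\phi$ is
  $(1 + \phi) \sqrt{(1 + \phi)^2 + |\nabla \phi|^2}$, and
  $1 + \phi = 1 - s + o(1)$ on the support of $n$. Therefore
  \begin{align}
    \label{eq:dPup}
    \Delta P \leq (1 - s + o(1)) \int_\Sp |\nabla n| + O(\ell^2 +
    \beta) \leq (1 - s + o(1)) \frac{2 \pi}{3} h \ell .
  \end{align}
  Next, put $\varrho = \eta^2 \ell / 4$. The set $\Omega_{\phi_s + n}$
  contains the translate of $B_1 \cup Z(\varrho, (1 - 2 \eta) h)$ by
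  $-s \nu_0$. Indeed, a point $x$ of the translated cylinder with
  $x \cdot \nu_0 \leq \frac12$ lies in the translated ball. For any
  other point of this cylinder, $d(x/|x|, \nu_0) \leq \eta^2 \ell / 2$
  and $|x| \leq 1 - s + (1 - \eta) h$. Since
  $\Omega_\phi \supset (1 - O(\beta)) \Omega_{\phi_s + n}$, Lemma
  \ref{l:cyl} gives
  \begin{align*}
    \capa(\Omega_\phi) \geq 4 \pi + \big( (1 - 2 \eta)^3 - o(1) \big)
    \frac{2 \pi h^3}{3 \ln (1/h)} .
  \end{align*}
  Together with \eqref{eq:En} and \eqref{eq:dPup}, this yields
  \begin{align*}
    \Delta E \leq \frac{\pi h^3}{3 \ln (1/h)} \left( \frac{1 - s}{k^2}
    - 4 X (1 - 2 \eta)^3 + o(1) \right),
  \end{align*}
  which is negative for small $h$ by \eqref{eq:choice}.
\end{proof}

\section{Stability of the drop in the absence of thin needles}
\label{sec:stab}

To prove stability we have to exclude every other way of lowering the
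energy, such as clusters of protrusions, ridges, or protrusions on many
scales placed on top of each other. The proofs in \cite{gnr15,prunier}
follow Fuglede \cite{fuglede} and compare both terms of the energy with
$\int |\nabla \phi|^2$. This is not possible when the slopes are
unbounded, because area grows only linearly in $|\nabla \phi|$. We
therefore split the deformation into a part of small slope, which obeys
Rayleigh's linear theory, and a remainder, which we estimate by a
covering argument. We keep the units $R = \sigma = 1$ throughout this
section.

A \emph{needle} of $\phi \in \mathcal A$ is a pair $(D, h)$, with
\emph{base} $D = D_r(\nu)$ and \emph{height} $h > 0$, such that
\begin{align}
  0 < r \leq h^{3/2}, \qquad \phi \leq \phi(\nu) - h \quad \text{on }
  \partial D .
\end{align}
Note that $h \leq \osc \phi = \max \phi - \min \phi$. We measure the
area of the steep part of the surface over a set $D \subset \Sp$ by
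\begin{align}
  A(D) = \int_D (|\nabla \phi| - 1)_+ .
\end{align}
The next result assumes no bound on the modulus of continuity.

\begin{theorem}
  \label{t:lower}
  Let $0 < X < 1$ and $0 < \eps < 1$. There are $c, \delta > 0$ such
  that every $\phi \in \mathcal A$ with $\| \phi \|_\infty \leq \delta$
  has a finite, possibly empty, family of needles $(D_i, h_i)$ with
  pairwise disjoint bases for which
  \begin{align}
    \label{eq:lower}
    \Delta E \geq c \, \Delta P + (1 - \eps) A(\Sp) - (1 + \eps) \sum_i
    \gamma(h_i) .
  \end{align}
\end{theorem}

\noindent In particular, a small deformation with $\Delta E < 0$ must
contain a needle with $(1 - \eps) A(D) < (1 + \eps) \gamma(h)$.

\begin{proof}
  Fix $\eta \in (0, \frac18)$ with
  \begin{align}
    \label{eq:eta}
    \frac{(1 + \eta)^2}{(1 - 2 \eta) (1 - \eta)^3} < 1 + \eps .
  \end{align}
  The letter $C$ and the symbol $O(\cdot)$ refer to universal
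  constants. The symbol $o(1)$ denotes a quantity that tends to zero as
  $\delta \to 0$, uniformly in $\phi$, when the other parameters are
  fixed. Norms are taken on $\Sp$. We write $\Omega = \Omega_\phi$ and
  \begin{align}
    \label{eq:f}
    f(t) = \sqrt{1 + t^2} - 1 = \frac{t^2}{1 + \sqrt{1 + t^2}} \geq
    \max \left\{ t - 1, \tfrac13 \min \{ t, t^2 \} \right\}, \qquad t
    \geq 0.
  \end{align}

  \medskip \noindent \emph{Step 1: Coordinates.} Let $a$ be the
  barycenter of $\Omega$, so that $|a| \leq C \delta$. We cannot move
  the origin to $a$, since $\Omega$ need not be star-shaped about that
  point. Instead we use the coordinates
  \begin{align*}
    \nu = \frac{x}{|x|}, \qquad z = 1 - \frac{1}{|x - a|}
  \end{align*}
  in shells of the form $\big| |x| - 1 \big| \leq C \delta$. Write
  $z = F(\nu, t)$ for $x = (1 + t) \nu$. Direct differentiation gives
  $F = O(\delta)$, $\partial_t F = 1 + O(\delta)$ and
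  $\nabla_\nu F = O(\delta)$. Hence the map
  $x \mapsto (\nu, z) \in \Sp \times \mathbb R$ changes lengths and
  volumes by factors $1 + O(\delta)$. In these coordinates $B_1 + a$ is
  given by $z \leq 0$, and $\Omega$ by $z \leq \psi(\nu)$, where
  $\psi(\nu) = F(\nu, \phi(\nu))$. The function $\psi$ belongs to
  $C(\Sp) \cap W^{1,1}(\Sp)$, and
  \begin{align}
    \label{eq:psiphi}
    \begin{gathered}
      \| \psi \|_\infty \leq C \delta, \qquad \nabla \psi = (1 +
      O(\delta)) \nabla \phi + O(\delta), \\
      \psi(\nu) - \psi(\nu') = (1 + O(\delta)) (\phi(\nu) - \phi(\nu'))
      + O(\delta) \, d(\nu, \nu') .
    \end{gathered}
  \end{align}
  All errors will be compared with
  \begin{align*}
    J = \int_\Sp f(|\nabla \psi|),
  \end{align*}
  and $o(J)$ stands for $o(1) J$. By \eqref{eq:f} and
  \eqref{eq:psiphi},
  \begin{align}
    \label{eq:AJ}
    A(\Sp) \leq (1 + C \delta) \int_{\{ |\nabla \psi| > 1/2 \}}
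    f(|\nabla \psi|) .
  \end{align}

  Let $\chi = \chi_\Omega - \chi_{B_1 + a}$. In the new coordinates,
  the identities $\int \chi \, dx = 0$ and $\int x \chi \, dx = 0$ give
  \begin{align}
    \label{eq:mom}
    \left| \int_\Sp \psi \right| + \left| \int_\Sp \nu \psi \right|
    \leq C \delta \| \psi \|_2 .
  \end{align}
  Moreover, $z \chi \geq 0$ and
  $\int z \chi \, dx = (\frac12 + O(\delta)) \| \psi \|_2^2$. So for
  $j = 1$ and $j = 4$ we have
  \begin{align}
    \label{eq:Ij}
    I_j := \int \frac{\chi \, dx}{|x - a|^j} = \int \big( (1 - z)^j - 1
    \big) \chi \, dx = - \left( \frac{j}{2} + O(\delta) \right) \| \psi
    \|_2^2 .
  \end{align}

  \medskip \noindent \emph{Step 2: Perimeter and capacity.} As in
  \cite{fuscojulin}, we compare the normal to $\partial \Omega$ with the
  field $\mathbf e = (x - a) / |x - a|$. The vector area element of
  $\partial \Omega$ is
  $\mathbf N = (1 + \phi) ((1 + \phi) \nu - \nabla \phi)$. Since
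  $\nabla \cdot \mathbf e = 2 / |x - a|$, the divergence theorem gives
  \begin{align*}
    \Delta P = 2 I_1 + \int_\Sp (|\mathbf N| - \mathbf N \cdot \mathbf
    e) .
  \end{align*}
  By the chain rule,
  \begin{align*}
    \partial_t F \, \big( (1 + \phi) \nu - \nabla \phi \big) = (1 +
    \phi) \nabla_x z - \nabla \psi, \qquad \nabla_x z = \frac{\mathbf
    e}{|x - a|^2} .
  \end{align*}
  Thus $\mathbf N = (1 + O(\delta)) (\mathbf e - \mathbf p)$ with
  $\mathbf p = (1 + O(\delta)) \nabla \psi$, both factors being
  scalars. As $\mathbf e = \nu + O(\delta)$, we have
  $\mathbf p \cdot \mathbf e = O(\delta) |\mathbf p|$, and so
  \begin{align*}
    |\mathbf e - \mathbf p| - (\mathbf e - \mathbf p) \cdot \mathbf e =
    \frac{|\mathbf p|^2 - (\mathbf p \cdot \mathbf e)^2}{|\mathbf e -
    \mathbf p| + 1 - \mathbf p \cdot \mathbf e} = (1 + O(\delta))
    f(|\nabla \psi|) .
  \end{align*}
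  We conclude that
  \begin{align}
    \label{eq:dP}
    \Delta P = (1 + O(\delta)) J - (1 + O(\delta)) \| \psi \|_2^2,
    \qquad \text{and in particular } \Delta P \leq 2 J .
  \end{align}

  Two cases can now be settled with the empty family and any
  $c \leq \eps / 4$. If $J = 0$, then $\psi = 0$ by \eqref{eq:mom}, and
  both sides of \eqref{eq:lower} vanish. If $J \geq \sqrt \delta$, then
  $\Omega \subset B_{1 + \delta}$ gives
  $\Delta E \geq \Delta P - 8 \pi \delta \geq (1 - o(1)) J$, and
  \eqref{eq:lower} follows from \eqref{eq:AJ} and \eqref{eq:dP}. From
  now on, $0 < J < \sqrt \delta$.

  Let $w$ be a function with $w = z$ on $\partial \Omega$ that is
  Lipschitz near $\partial \Omega$, continuous with finite Dirichlet
  integral outside $\Omega$, and harmonic and decaying near infinity.
  Then $u = 1 + (w - z) \chi_{\Omega^c}$ is admissible in
  \eqref{eq:cap}. Since $u = 1$ near $a$, we have
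  $\int \nabla u \cdot \nabla z \, dx = - 4 \pi$. Also,
  $\int_{\Omega^c} |\nabla z|^2 dx = 4 \pi - I_4$. Expanding
  $|\nabla w|^2 = |\nabla u + \nabla z|^2$ in $\Omega^c$, we obtain
  \begin{align*}
    \capa(\Omega) \leq \int |\nabla u|^2 dx = 4 \pi + I_4 +
    \int_{\Omega^c} |\nabla w|^2 dx .
  \end{align*}
  By \eqref{eq:En} and the convexity of $t \mapsto 1/t$, we have
  $\Delta E \geq \Delta P - 2 X (\capa(\Omega) - 4 \pi)$. With
  \eqref{eq:Ij} and \eqref{eq:dP}, it follows that for every such $w$
  \begin{align}
    \label{eq:basic}
    \Delta E \geq (1 - C \delta) J + (4 X - 1 - C \delta) \| \psi
    \|_2^2 - 2 X \int_{\Omega^c} |\nabla w|^2 dx .
  \end{align}

  \medskip \noindent \emph{Step 3: Splitting the deformation.} We use
  the Lipschitz truncation method \cite{acerbifusco}. Let
  $\mathcal M(\nu)$ be the supremum of the averages of $|\nabla \psi|$
  over the disks centered at $\nu$. We recall the weak type estimate
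  and the pointwise Sobolev inequality (see \cite[Theorem 3.2]{hk} for
  the latter):
  \begin{gather*}
    | \{ \mathcal M > \lambda \} | \leq \frac{C}{\lambda} \int_{\{
      |\nabla \psi| > \lambda / 2 \}} |\nabla \psi|, \\
    |\psi(\nu) - \psi(\nu')| \leq C d(\nu, \nu') \big( \mathcal M(\nu)
    + \mathcal M(\nu') \big) .
  \end{gather*}
  The second inequality holds at all Lebesgue points of $\psi$, hence
  everywhere. Put
  \begin{align*}
    \lambda = \frac{1}{\ln (1/\delta)}, \qquad U = \{ \mathcal M >
    \lambda \}, \qquad J_1 = \int_{\Sp \setminus U} f(|\nabla \psi|),
    \qquad J_2 = J - J_1 .
  \end{align*}
  Then $|\nabla \psi| \leq \lambda$ a.e.\ outside $U$, and
  \eqref{eq:f} gives
  \begin{align}
    \label{eq:U}
    |U| \leq C J / \lambda^2 = o(1) .
  \end{align}
  The restriction of $\psi$ to $\Sp \setminus U$ extends to a
  $C \lambda$-Lipschitz function $g$ on $\Sp$ with
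  $\| g \|_\infty \leq \| \psi \|_\infty$. The remainder $b = \psi - g$
  is continuous, vanishes outside $U$, and satisfies
  $|b| \leq C \delta$. Define the measure
  $d \mu = (1 + |\nabla \psi|) \chi_U \, d \nu$. From \eqref{eq:f} and
  \eqref{eq:U} we get
  \begin{align}
    \label{eq:gb}
    \| \nabla g \|_2^2 \leq C J, \quad \ \| b \|_1 + \| b \|_2^2 =
    o(J), \quad \ |\nabla b| \, d \nu \leq d \mu, \quad \ \mu(\Sp)
    \leq \frac{C J}{\lambda^2} .
  \end{align}

  Let $g_l$ be the component of $g$ in the spherical harmonics of
  degree $l$. By \eqref{eq:mom},
  $\| g_0 + g_1 \|_2 \leq C \delta \| \psi \|_2 + \| b \|_2$. With the
  Poincar\'e inequality for $g$, this gives
  $\| \psi \|_2 \leq C \sqrt J + C \delta \| \psi \|_2$. Therefore
  \begin{align}
    \label{eq:low}
    \| g \|_2^2 \leq C J, \qquad \| \psi \|_2^2 = \| g \|_2^2 + o(J),
    \qquad \| g_0 \|_2^2 + \| g_1 \|_2^2 = o(J) .
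  \end{align}
  For a fixed integer $N$, let $G = \sum_{l \leq N} g_l$. Then
  $\| \nabla G \|_\infty \leq C_N \| \nabla G \|_2$, with $C_N$
  depending only on $N$, and so
  \begin{align*}
    \| \nabla G \|_2^2 = \int_\Sp \nabla G \cdot \nabla g \leq \|
    \nabla G \|_2 \left( \| \nabla \psi \|_{L^2(\Sp \setminus U)} + C_N
    |U|^{1/2} \| \nabla g \|_2 \right) .
  \end{align*}
  Since $t^2 \leq (2 + \lambda^2) f(t)$ for $t \leq \lambda$, we find
  \begin{align}
    \label{eq:lowfreq}
    \sum_{l \leq N} l (l + 1) \| g_l \|_2^2 \leq 2 J_1 + o(J) .
  \end{align}

  \medskip \noindent \emph{Step 4: Selection of the needles.} Let
  $\tau = \delta J$. A point $\nu$ with $H = b(\nu) \geq \tau$ is called
  \emph{light} if $\mu(D_H(\nu)) \leq H^{3 - \eta}$, and \emph{heavy}
  if $\mu(D_H(\nu)) \geq H^{3 - \eta}$. Both sets of points are compact,
  because $b$ is continuous and $\mu$ is absolutely continuous. We
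  attach the radius $\varrho = H^{2 - 2 \eta}$ to a light point and the
  radius $\varrho = H$ to a heavy point.

  In each of the two sets separately, we make a selection of Vitali
  type. Having chosen $\nu_1, \ldots, \nu_{i-1}$, we let $\nu_i$
  maximize $b$ over the part of the set not covered by the disks
  $D_{2 \varrho_j}(\nu_j)$, $j < i$. We put $H_i = b(\nu_i)$ and let
  $\varrho_i$ be the attached radius. The radii are nonincreasing and
  bounded away from zero. So the process stops, and within each family
  the disks $D_{\varrho_i}(\nu_i)$ are disjoint. We index the light and
  heavy families by disjoint finite sets $\mathcal L$ and $\mathcal H$.
  Looking at the first disk that covers a given point, we see that
  \begin{align}
    \label{eq:cover}
    b(\nu) \geq \tau \quad \Longrightarrow \quad \nu \in D_{2
    \varrho_i}(\nu_i) \text{ and } b(\nu) \leq H_i \text{ for some } i
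    \in \mathcal L \cup \mathcal H .
  \end{align}

  We claim that every light point carries a needle. Let
  $i \in \mathcal L$, and write $H = H_i$ and $\varrho = \varrho_i$.
  Since $|U \cap D_H(\nu_i)| \leq H^{3 - \eta}$, the function $b$
  vanishes on more than half of $D_H(\nu_i)$. The two-dimensional
  Sobolev--Poincar\'e inequality then gives
  \begin{align*}
    \| b \|_{L^2(D_H(\nu_i))} \leq C \| \nabla b \|_{L^1(D_H(\nu_i))}
    \leq C H^{3 - \eta} .
  \end{align*}
  By the Cauchy--Schwarz inequality,
  $\int_{D_\varrho(\nu_i)} (|b| / \varrho + |\nabla b|) \leq C H^{3 -
    \eta}$. Hence there is $r \in (\varrho / 2, \varrho)$ such that $b$
  is absolutely continuous on $\partial D_r(\nu_i)$ and
  \begin{align*}
    \max_{\partial D_r(\nu_i)} |b| \leq \int_{\partial D_r(\nu_i)}
    \left( \frac{|b|}{\varrho} + |\nabla b| \right) \leq \frac{C H^{3 -
    \eta}}{\varrho} = C H^{1 + \eta} .
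  \end{align*}
  On this circle $|g - g(\nu_i)| \leq C \lambda \varrho$, and thus
  $\psi(\nu_i) - \psi \geq H - C H^{1 + \eta}$. By \eqref{eq:psiphi} we
  get $\phi(\nu_i) - \phi \geq (1 - \eta) H$ there, for small $\delta$.
  Since also $r < H^{2 - 2 \eta} \leq ((1 - \eta) H)^{3/2}$, the pairs
  \begin{align*}
    (D_i, h_i) = \big( D_r(\nu_i), (1 - \eta) H_i \big), \qquad i \in
    \mathcal L,
  \end{align*}
  are needles of $\phi$ with disjoint bases.

  \medskip \noindent \emph{Step 5: The trial potential.} For $H > 0$
  and $\zeta \geq 0$, let
  $\theta_H(\zeta) = \min \{ \zeta, ((1 + \eta) H - \zeta)_+ / \eta \}$.
  Then $\theta_H(\zeta) = \zeta$ on $[0, H]$, and
  \begin{align*}
    \int_0^\infty \theta_H^2 \, d \zeta = \frac{(1 + \eta) H^3}{3},
    \qquad \int_0^\infty |\theta_H'|^2 d \zeta = \Big( 1 + \frac{1}{\eta}
    \Big) H .
  \end{align*}
  With $s = d(\nu, \nu_i)$, we define the cutoff functions
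  \begin{align*}
    \xi_i(\nu) =
    \begin{cases}
      \min \{ 1, \Lambda_i^{-1} (\ln (H_i / s))_+ \}, & i \in \mathcal
      L, \\
      \min \{ 1, (3 - s / H_i)_+ \}, & i \in \mathcal H,
    \end{cases}
  \end{align*}
  where $\Lambda_i = \ln (H_i / (2 \varrho_i)) = (1 - 2 \eta) \ln (1 /
  H_i) - \ln 2$. In both cases $\xi_i = 1$ on $D_{2 \varrho_i}(\nu_i)$.
  On $\Sp \times [0, \infty)$ we set
  $W_i(\nu, \zeta) = \xi_i(\nu) \theta_{H_i}(\zeta)$ and
  $W_0(\nu, \zeta) = \theta_\tau(\zeta)$, and we compute their
  Dirichlet integrals in the product metric.

  First, $\int |\nabla W_0|^2 \leq C \tau / \eta = o(J)$. For the heavy
  points, the disjointness of the disks and \eqref{eq:gb} give
  \begin{align*}
    \sum_{i \in \mathcal H} \int |\nabla W_i|^2 \leq \frac{C}{\eta}
    \sum_{i \in \mathcal H} H_i^3 \leq \frac{C \delta^\eta}{\eta}
    \sum_{i \in \mathcal H} \mu(D_{H_i}(\nu_i)) \leq \frac{C
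    \delta^\eta}{\eta \lambda^2} J = o(J) .
  \end{align*}
  For $i \in \mathcal L$ we have
  $\| \nabla \xi_i \|_2^2 \leq 2 \pi / \Lambda_i$ and
  $\| \xi_i \|_2^2 \leq C H_i^2 / \Lambda_i^2$, so
  \begin{align*}
    \int |\nabla W_i|^2 \leq \frac{2 \pi (1 + \eta) H_i^3}{3 \Lambda_i}
    + \frac{C H_i^3}{\eta \Lambda_i^2} \leq \frac{1 + \eta + o(1)}{(1 -
    2 \eta) (1 - \eta)^3} \, \frac{\gamma(h_i)}{2X} .
  \end{align*}

  For $\zeta \geq 0$ let $W$ be the maximum of $W_0$ and all the $W_i$,
  and for $\zeta < 0$ let $W = \zeta$. This function is Lipschitz. Each
  of the functions in the maximum is at most $\zeta$, so
  \eqref{eq:cover} shows that
  \begin{align}
    \label{eq:Wb}
    W(\nu, b(\nu)) = b(\nu) \qquad \text{for all } \nu \in \Sp .
  \end{align}
  Define $w_b(x) = W(\nu, z - g(\nu))$. It vanishes for $|x| \geq r_1$,
  where $r_1 = 1 + C \delta$ with $C > 1$ large enough. The map
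  $x \mapsto (\nu, \zeta) = (\nu, z - g(\nu))$ changes lengths in the
  shell by a factor $1 + O(\delta + \lambda)$, and $\Omega^c$
  corresponds to $\zeta > b(\nu)$. The region $b < \zeta < 0$
  contributes at most $\| b \|_1 = o(J)$ to the Dirichlet integral of
  $W$. For $\zeta > 0$ we have
  $|\nabla W|^2 \leq |\nabla W_0|^2 + \sum_i |\nabla W_i|^2$ almost
  everywhere. In view of \eqref{eq:eta}, for small $\delta$ we obtain
  \begin{align}
    \label{eq:wb}
    2 X (1 + \eta) \int_{\Omega^c} |\nabla w_b|^2 dx \leq (1 + \eps)
    \sum_{i \in \mathcal L} \gamma(h_i) + o(J) .
  \end{align}

  Next, let $w_g(x) = g(x / |x|)$ for $\frac12 \leq |x| \leq r_1$, and
  extend $w_g$ to $|x| > r_1$ as a decaying harmonic function. Then
  \begin{align*}
    \int_{B_{r_1} \setminus \Omega} |\nabla w_g|^2 dx \leq C \delta \|
    \nabla g \|_2^2 = o(J), \qquad \int_{B_{r_1}^c} |\nabla w_g|^2 dx =
    r_1 \sum_l (l + 1) \| g_l \|_2^2 .
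  \end{align*}
  By \eqref{eq:Wb}, the function $w = w_g + w_b$ equals $g + b = z$ on
  $\partial \Omega$, so it may be used in \eqref{eq:basic}. In
  $B_{r_1} \setminus \Omega$ we estimate
  $|\nabla w|^2 \leq (1 + \eta) |\nabla w_b|^2 + (1 + \eta^{-1})
  |\nabla w_g|^2$, and outside $B_{r_1}$ we have $w = w_g$. From
  \eqref{eq:basic}, \eqref{eq:low} and \eqref{eq:wb} we arrive at
  \begin{align}
    \label{eq:almost}
    \Delta E \geq J - \sum_{l \geq 2} \big( 1 + 2 X (l - 1) \big) \|
    g_l \|_2^2 - (1 + \eps) \sum_{i \in \mathcal L} \gamma(h_i) - o(J) .
  \end{align}

  \medskip \noindent \emph{Step 6: Conclusion.} For integers $l \geq 2$,
  both $1$ and $l - 1$ are at most $l (l + 1) / 6$. We use this and
  \eqref{eq:lowfreq} for $l \leq N$, and the bound
  $\| \nabla g \|_2^2 \leq C J$ for $l > N$. This gives
  \begin{align*}
    \sum_{l \geq 2} \big( 1 + 2 X (l - 1) \big) \| g_l \|_2^2 \leq
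    \frac{1 + 2X}{3} J_1 + \frac{C}{N} J + o(J) .
  \end{align*}
  Let $c_0 = \min \{ \frac23 (1 - X), \eps \}$. Then
  $J - \frac13 (1 + 2X) J_1 \geq c_0 J + (1 - \eps) J_2$, and
  $J_2 \geq A(\Sp) - o(J)$ by \eqref{eq:AJ}. Choosing first $N$ large
  and then $\delta$ small, we deduce from \eqref{eq:almost} that
  \begin{align*}
    \Delta E \geq \frac{c_0}{2} J + (1 - \eps) A(\Sp) - (1 + \eps)
    \sum_{i \in \mathcal L} \gamma(h_i) .
  \end{align*}
  Since $\Delta P \leq 2J$, this proves \eqref{eq:lower} with
  $c = c_0 / 4$.
\end{proof}

Theorem \ref{t:lower} reduces stability in a given class of shapes to a
lower bound on the area of a single needle in that class. Such bounds
follow from an elementary estimate.

\begin{lemma}
  \label{l:area}
  Let $\phi \in \mathcal A$, let $D$ be a disk of radius $r < \pi / 4$
  with $\phi \leq m$ on $\partial D$, and let $\nu' \in D$. Suppose that
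  $\phi(\nu) \geq m + y(d(\nu, \nu'))$ on $D_{t_0}(\nu')$, where $y$ is
  continuous and positive on $[0, t_0)$. Then
  \begin{align}
    A(D) \geq 2 \pi \cos (2r) \int_0^{t_0} (y(t) - 2r)_+ \, dt .
  \end{align}
\end{lemma}

\begin{proof}
  A geodesic ray from $\nu'$ first meets $\partial D$ at some distance
  $s_1 \in [t_0, 2r]$. On almost every ray, $\phi$ is locally absolutely
  continuous away from $\nu'$. Hence
  $\int_t^{s_1} (|\nabla \phi| - 1)_+ \, ds \geq (y(t) - 2r)_+$ for
  $0 < t < t_0$. Integrating in $t$ and using $\sin s \geq s \cos (2r)$,
  we get
  \begin{align*}
    \int_0^{s_1} (|\nabla \phi| - 1)_+ \sin s \, ds \geq \cos (2r)
    \int_0^{t_0} (y(t) - 2r)_+ \, dt .
  \end{align*}
  It remains to integrate over the directions of the rays.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(i)]
  Let $[\phi]_\omega \leq K$, and let $(D, h)$ be a needle of $\phi$
  with $D = D_r(\nu)$. We apply Lemma \ref{l:area} with $\nu' = \nu$,
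  $m = \phi(\nu) - h$ and $y(t) = h - K \omega(t)$, taking for $t_0$ the
  zero of $y$. This gives
  \begin{align*}
    A(D) \geq 2 \pi \cos (2 h^{3/2}) \int_0^\pi \big( h - 2 h^{3/2} - K
    \omega(t) \big)_+ dt .
  \end{align*}
  Substitute $t = \ell u$ with $\ell = h^2 / (2 K^2 \ln (1/h))$. For
  each $u > 0$ we have $K \omega(\ell u) / h \to \sqrt u$ as $h \to 0$.
  Since $\int_0^1 (1 - \sqrt u) \, du = \frac13$, Fatou's lemma yields
  \begin{align*}
    A(D) \geq (1 - o(1)) \frac{2 \pi}{3} h \ell = \frac{1 - o(1)}{4 X
    K^2} \, \gamma(h) \qquad \text{as } h \to 0,
  \end{align*}
  where the error depends only on $h$ and $K$. Because $K < K_c$, we can
  fix $\eps > 0$ with $4 X K^2 (1 + \eps) < 1 - \eps$. Every needle has
  $h \leq 2 \delta$, so for small $\delta$ it satisfies
  $(1 + \eps) \gamma(h) \leq (1 - \eps) A(D)$. The bases in
  \eqref{eq:lower} are disjoint, and we conclude that
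  $\Delta E \geq c \, \Delta P$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:spaces}]
  If $\| \phi \|_{C^{0,1/2}} \leq M$ and
  $\| \phi \|_\infty \leq \delta$, then
  \begin{align*}
    [\phi]_\omega \leq \sup_{0 < t \leq \pi} \frac{\min \{ M \sqrt t, 2
    \delta \}}{\omega(t)} \to 0 \qquad \text{as } \delta \to 0 .
  \end{align*}
  So Theorem \ref{t:main}(i) gives the first assertion of (ii). The
  second follows because convex bodies converging to $B_1$ have
  uniformly Lipschitz radial functions that converge uniformly to 1.
  Local minimality in (i) follows as well, since $C^{0,\alpha}(\Sp)$ and
  $W^{1,p}(\Sp)$ embed in $C^{0,1/2}(\Sp)$ for $\alpha \geq \frac12$ and
  $p \geq 4$.

  Conversely, consider \eqref{eq:needle} with some $K > K_c$ and
  $s = 0$. We have
  $\| \phi \|_{C^{0,\alpha}} = O(h \ell^{-\alpha}) = h^{1 - 2 \alpha +
    o(1)}$ and
  $\| \nabla n \|_p^p = O(h^p \ell^{2 - p}) = h^{4 - p + o(1)}$. Thus
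  $\phi \to 0$ in $C^{0,\alpha}$ for $\alpha < \frac12$ and in $W^{1,p}$
  for $p < 4$, while $\Delta E < 0$. For $Q \geq Q_R$ one uses the
  spheroids from the proof of Theorem \ref{t:main}(ii).
\end{proof}

\section{Energy barrier in the model with a short-scale cutoff}

A real liquid stops behaving as a perfect conductor below the Debye
radius. In \cite[Section 4]{mn16} this was taken into account by fixing
the radius of a spheroidal protrusion. That ansatz gives a numerical
upper estimate of the energy barrier, and its authors expected it to
have the right order of magnitude. Theorem \ref{t:lower} provides a
lower bound that does not rely on any ansatz for the protrusion.

We model the cutoff by the class $\mathcal A_\rho$ of all
$\phi \in \mathcal A$ for which $\Omega_\phi$ is a union of closed balls
of radius $\rho R$. This is a one-sided version of the ball condition of
\cite{gnr15}. Put
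\begin{align}
  h_* = \frac{Q_R}{2Q} \sqrt{\rho \ln (1/\rho)},
\end{align}
and choose any numbers $\delta_\rho \geq 2 h_*$ with $\delta_\rho \to 0$
as $\rho \to 0$. We define the barrier against small deformations by
\begin{align}
  \mathcal B_\rho = \inf \, \sup_{0 \leq t \leq 1} \big(
  E(\Omega_{\phi_t}) - E(B_R) \big) .
\end{align}
The infimum is over all paths $t \mapsto \phi_t \in \mathcal A_\rho$,
continuous in the uniform norm, such that
$\| \phi_t \|_\infty \leq \delta_\rho$, $\phi_0 = 0$ and
$E(\Omega_{\phi_1}) < E(B_R)$.

\begin{theorem}
  \label{t:barrier}
  Let $0 < Q < Q_R$. As $\rho \to 0$,
  \begin{gather}
    \label{eq:height}
    \inf \{ \osc \phi : \phi \in \mathcal A_\rho, \ E(\Omega_\phi) <
    E(B_R) \} = (\sqrt 3 + o(1)) \, h_*, \\
    \label{eq:barrier}
    \mathcal B_\rho = \left( \frac{2 \pi}{3} + o(1) \right) \sigma R^2
    \, \frac{Q_R}{Q} \, \rho^{3/2} \sqrt{\ln (1/\rho)} .
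  \end{gather}
\end{theorem}

\begin{proof}
  In our units, \eqref{eq:barrier} reads
  $\mathcal B_\rho = (\frac{4 \pi}{3} + o(1)) \rho h_*$. For fixed
  $t > 0$, the definition of $h_*$ gives
  \begin{align}
    \label{eq:gstar}
    \gamma(t h_*) = \left( \tfrac13 t^3 + o(1) \right) 2 \pi \rho h_* .
  \end{align}

  We begin with the upper bounds. Let $\varrho = \rho (1 + \rho)$. For
  $0 \leq t \leq 2$, let $T_t$ be the union of $B_1$ with the convex
  hull of the two balls of radius $\varrho$ centered at $0$ and at
  $(1 + t h_* - \varrho) \nu_0$. Then $T_0 = B_1$. The radial function
  of $T_t$ is Lipschitz and depends continuously on $t$ in the uniform
  norm. Moreover,
  \begin{align*}
    P(T_t) \leq 4 \pi + 2 \pi \rho t h_* + O(\rho^2), \qquad |T_t| =
    |B_1| + O(\rho^2 h_*) .
  \end{align*}
  We restore the volume by a dilation with factor $1 - O(\rho^2 h_*)$,
  which changes the energy by $O(\rho^2 h_*)$. This gives a path in
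  $\mathcal A_\rho$ along which
  $\| \phi \|_\infty \leq \osc \phi \leq t h_*$. The first inequality
  holds for every $\phi \in \mathcal A$, because the volume constraint
  forces $\phi$ to vanish somewhere. For $t$ bounded away from zero we
  apply Lemma \ref{l:cyl} to
  $B_1 \cup Z(\varrho, t h_* - \varrho) \subset T_t$, and for small $t$
  we use $\capa(T_t) \geq 4 \pi$. We obtain
  \begin{align*}
    \Delta E \leq 2 \pi \rho h_* \left( t - \tfrac13 t^3 + o(1) \right)
    \qquad \text{uniformly in } t \in [0, 2] .
  \end{align*}
  The function $t - \frac13 t^3$ has maximum $\frac23$ on $[0,2]$ and is
  negative for $t > \sqrt 3$. This proves both upper bounds.

  For the lower bounds, let $\phi \in \mathcal A_\rho$ with
  $\| \phi \|_\infty \leq \delta_\rho$. Suppose that
  $\phi \leq \phi(\nu) - h$ on $\partial D_r(\nu)$, where
  $0 < r \leq (2h)^{3/2}$. We claim that
  \begin{align}
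    \label{eq:thick}
    A(D_r(\nu)) \geq (1 - o(1)) \, 2 \pi \rho h,
  \end{align}
  uniformly in $\phi$, $\nu$, $r$ and $h$. Note that $r = o(h)$, since
  $h \leq 2 \delta_\rho$. The point $(1 + \phi(\nu)) \nu$ lies in a
  closed ball of radius $\rho' = \min \{ \rho, 4r \}$ contained in
  $\Omega_\phi$. The radial projection of this ball onto $\Sp$ is a
  closed disk $D' \ni \nu$ of radius at least
  $\rho' / (1 + \delta_\rho)$. On $D'$ we have
  $\phi \geq \phi(\nu) - 8r > \phi(\nu) - h$. Hence
  $D' \subset D_r(\nu)$, which forces $\rho' < 4r$, that is,
  $\rho' = \rho$. Now \eqref{eq:thick} follows from Lemma \ref{l:area},
  applied at the center of $D'$ with $y = h - 8r$ and
  $t_0 = \rho / (1 + \delta_\rho)$.

  Fix $t > 0$ and $\eps \in (0, \frac14)$, and suppose that all needles
  of $\phi$ have height at most $t h_*$. Since $\gamma(h) / h$ is
  increasing, \eqref{eq:gstar} and \eqref{eq:thick} show that each
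  needle satisfies $\gamma(h) \leq (\frac13 t^2 + o(1)) A(D)$. Theorem
  \ref{t:lower} then gives
  \begin{align}
    \label{eq:short}
    \Delta E \geq \left( 1 - \eps - \tfrac13 (1 + \eps) t^2 - o(1)
    \right) A(\Sp) .
  \end{align}
  This applies whenever $\osc \phi \leq t h_*$ with $t < \sqrt 3$, and
  the right-hand side is then nonnegative for small $\eps$ and $\rho$.
  So \eqref{eq:height} holds.

  Finally, consider the functional
  \begin{align*}
    \Theta(\phi) = \max_{\nu \in \Sp, \ 0 \leq r \leq 1} \
    \frac{\phi(\nu) - \max \{ \phi(\nu') : d(\nu, \nu') = r \}}{\max \{
    h_*, r^{2/3} \}} .
  \end{align*}
  It is continuous in the uniform norm, and $\Theta(0) = 0$. If
  $\Theta(\phi) < 1$, then every needle of $\phi$ has height less than
  $h_*$, and \eqref{eq:short} gives
  $\Delta E \geq (\frac23 - 2 \eps) A(\Sp) \geq 0$ for small $\rho$.
  Hence $\Theta \geq 1$ at the end of any admissible path, and the path
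  contains some $\phi$ with $\Theta(\phi) = 1 - \eps$. A maximizing pair
  $(\nu, r)$ for this $\phi$ satisfies the hypotheses of
  \eqref{eq:thick} with $h = (1 - \eps) \max \{ h_*, r^{2/3} \}$.
  Therefore
  \begin{align*}
    \Delta E \geq \left( \tfrac23 - 2 \eps \right) (1 - \eps - o(1)) \,
    2 \pi \rho h_*
  \end{align*}
  at this point of the path. As $\eps$ is arbitrary, \eqref{eq:barrier}
  follows.
\end{proof}

\section{Discussion}

Among small radial deformations, a conducting spherical drop has just
two ways of lowering its energy. One is Rayleigh's elongation, which
requires $Q \geq Q_R$. The other is the growth of needles, which is
possible at any charge but requires a radius of order at most
$h^2 / \ln (1/h)$ at height $h$. For deformations with modulus of
continuity $K \omega$, Theorem \ref{t:main} identifies the critical
charge as
\begin{align}
  Q_c(K) = Q_R \min \left\{ 1, \frac{1}{2K} \right\} .
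\end{align}
Rayleigh's value is therefore exact for $K \leq \frac12$, and the
instability at all charges found in \cite{mn16} is recovered as
$K \to \infty$.

Theorem \ref{t:barrier} can be compared with the example in \cite{mn16}:
a water drop at room temperature with $\sigma = 0.073$ N/m,
$R = 10\ \mu$m, $Q = \frac12 Q_R$ and a cutoff radius of 1 nm. Here
$\rho = 10^{-4}$. The leading term in \eqref{eq:barrier} is about
$2 \times 10^4 \, k_B T$, and it corresponds to the height
$R h_* \approx 0.3\ \mu$m. The spheroidal ansatz gave a barrier of order
$10^4 \, k_B T$ at a height of about $0.4\ \mu$m. Although we have no
explicit bound on the error at a given $\rho$, this supports the view of
\cite{mn16} that thermal noise alone does not trigger the instability of
such a drop.

Our lower bounds concern star-shaped drops close to the ball. They do
not cover the detached droplets of \cite{gnr15}, and they say nothing
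about global minimality among convex bodies, which is proved for small
charge in \cite{prunier}. The cutoff in Theorem \ref{t:barrier} is also
purely geometric. Well-posedness can be restored in other ways: by
finite screening \cite{mn16,dhv,mv}, by discreteness of charges
\cite{mnz}, by a bending energy \cite{gnrW}, or by a more singular
interaction kernel \cite{gnrR,luoshi}. We leave open whether the barrier
in the screened model follows a law like \eqref{eq:barrier} as the Debye
radius tends to zero.

\end{document}
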